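\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\uf}{uf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title{Uniformly finite homology and slowly decaying functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blank and Diana proved that the uniformly finite homology of a finitely
generated amenable group is infinite dimensional in every degree in which
a subgroup of infinite index carries a non-zero real homology class of the
group. We give a short proof. The independent classes come from the powers
of a single function, defined by one formula from a F{\o}lner sequence.
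The same argument shows that the dimension is that of the continuum, and
that this many classes are invisible to all invariant means.
\end{abstract}
\maketitle

\section{Introduction}

The uniformly finite homology $H_*^{\uf}$ of Block and Weinberger~\cite{BW}
is a quasi-isometry invariant built from infinite chains with bounded
coefficients. In degree zero it detects amenability: a finitely generated
group $G$ is amenable precisely when $H_0^{\uf}(G;\R)\neq0$
\cite[Theorem~3.1]{BW}. Vanishing results in this degree lead to aperiodic
tilings~\cite{BW} and to bi-Lipschitz rigidity~\cite{W}.

For amenable groups, Blank and Diana~\cite[Theorem~3.8]{BD} showed that
uniformly finite homology is often very large, in higher degrees as well.
The purpose of this article is to simplify the proof of their theorem. We
obtain it together with the exact dimension:

\begin{thm}\label{t:main}
Suppose that $G$ is a finitely generated amenable group, that
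$i\colon H\hookrightarrow G$ is the inclusion of a subgroup of infinite
index, and that
\[
 H_n(i)\colon H_n(H;\R)\longrightarrow H_n(G;\R)
\]
is non-zero for some $n\geq0$. Then $H_n^{\uf}(G;\R)$ is infinite
dimensional. More precisely, its dimension is $2^{\aleph_0}$.
\end{thm}

The proof in~\cite{BD} weights a cycle of $H$ by $H$-invariant functions on
$G$ and tells the resulting classes apart by infinitely many invariant
means. Most of the work goes into producing these means. A bi-invariant mean
yields a separation lemma for cosets, a double induction then builds
disjoint $H$-invariant thick sets, and a theorem of Mitchell~\cite{M} puts an
invariant mean on each of them. For normal $H$, a second proof uses Chou's
count of invariant means~\cite{C} instead. For free abelian groups, Fanning
and Aktas~\cite{FA} recently obtained the dimension $2^{\aleph_0}$, also by
separating classes with means.

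We keep the weighted cycles of Blank and Diana, but need no separation lemma,
no inductive construction and no family of means. Take any F{\o}lner sets
$F_k$ with relative error at most $1/k$, and put
\[
 f:=\sup_{k\geq1}\ \frac1k\,\chi_{HF_k}.
\]
Then the weights $f^t$ with $0<t<1$ give linearly independent classes. The
reason is positivity. Outside finitely many cosets of $H$, a linear
combination of powers of $f$ is dominated by its lowest power $f^t$. Finitely
many cosets can be ignored, since each of them is a boundary. Finally, $f^t$
is at least $k^{-t}$ on $F_k$, whereas a boundary has average $O(1/k)$ there.

Both ingredients have precedents. That a coset is a boundary is an instance
of the Eilenberg swindle along ``tails'' of Block and Weinberger~\cite{BW};
see also~\cite{DN}. Growth rates along a F{\o}lner sequence are used in
\cite[Section~5]{BD}, following Whyte~\cite{W}, to distinguish classes in
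degree zero. For trivial $H$, degree zero is also related to the older study
of discontinuous translation-invariant functionals~\cite{Wo,S}.

Unlike the classes in the original proof, ours all lie in the subspace
$\widehat H_n^{\uf}(G;\R)$ of classes annihilated by every invariant mean.
So we also get:

\begin{thm}\label{t:invisible}
Under the hypotheses of Theorem~\ref{t:main}, the space
$\widehat H_n^{\uf}(G;\R)$ has dimension $2^{\aleph_0}$.
\end{thm}

For $n=0$ and trivial $H$ this contains \cite[Theorem~5.1]{BD}, which is
proved there by a separate construction of sparse sets from tilings.

Section~\ref{s:notation} recalls the definitions, and Section~\ref{s:main}
proves Theorem~\ref{t:main}. Section~\ref{s:examples} gives two examples.
Theorem~\ref{t:invisible} is deduced in Section~\ref{s:invisible}. No result
of~\cite{BD} is used in the proofs.

\section{Basic facts and notation}\label{s:notation}

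Everything in this section is standard. Throughout, $G$ is a group with a
finite symmetric generating set $S$ and the associated left-invariant word
metric. It acts on the space $\ell^\infty(G)$ of bounded real functions by
$(g\cdot\varphi)(x)=\varphi(g^{-1}x)$. Thus $g\cdot\chi_A=\chi_{gA}$, where
$\chi_A$ is the characteristic function of $A\subseteq G$.

\begin{defn}
The space $C_n^{\uf}(G;\R)$ consists of the formal sums
$\sum_{x\in G^{n+1}}c(x)\cdot x$ such that $c$ is a bounded real function
whose support consists of tuples of uniformly bounded diameter. With the
boundary operator
\[
 \partial(x_0,\dots,x_n)=\sum_{j=0}^n(-1)^j(x_0,\dots,\widehat{x}_j,\dots,x_n)
\]
these spaces form a chain complex. Its homology is the \emph{uniformly finite
homology} $H_*^{\uf}(G;\R)$.
\end{defn}

For an $\R[G]$-module $M$, group homology $H_*(G;M)$ is computed by the
complex $C_n(G;M)=\R[G^{n+1}]\otimes_{\R[G]}M$, in which
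$gx\otimes gv=x\otimes v$ and $\partial$ acts on the first factor. If $G$ acts
trivially on a vector space $W$, then $C_*(G;W)=C_*(G;\R)\otimes_\R W$, and
hence
\[
 H_n(G;W)=H_n(G;\R)\otimes_\R W.
\]

\begin{rem}[Brodzki, Niblo and Wright~\cite{BNW}]\label{r:identify}
The formula $x\otimes\varphi\mapsto\sum_{g\in G}\varphi(g)\cdot g^{-1}x$
defines a chain map $C_*(G;\ell^\infty(G))\to C_*^{\uf}(G;\R)$. It is
bijective, because $G$ acts freely on $G^{n+1}$ and the tuples of diameter at
most $R$ form finitely many orbits for each $R$. From now on we identify
$H_n^{\uf}(G;\R)$ with $H_n(G;\ell^\infty(G))$.
\end{rem}

In particular $H_0^{\uf}(G;\R)=\ell^\infty(G)/B$, where $B$ is spanned by the
functions $\psi-g\cdot\psi$ with $\psi\in\ell^\infty(G)$ and $g\in G$. We call
the elements of $B$ \emph{boundaries}. Since
$\psi-gs\cdot\psi=(\psi-s\cdot\psi)+(s\cdot\psi-g\cdot(s\cdot\psi))$, every
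boundary has the form
\begin{equation}\label{e:boundary}
 b=\sum_{s\in S}(\psi_s-s\cdot\psi_s),\qquad \psi_s\in\ell^\infty(G).
\end{equation}

An \emph{invariant mean} is a positive, $G$-invariant linear map
$m\colon\ell^\infty(G)\to\R$ with $m(\chi_G)=1$, and $G$ is \emph{amenable} if
it has one. By F{\o}lner's criterion \cite{F}, \cite[Theorem~4.9.2]{CC}, this
is equivalent to the existence of non-empty finite sets
$F_1,F_2,\ldots\subseteq G$ with
\[
 |sF_k\mathbin{\triangle}F_k|\leq |F_k|/k
 \qquad\text{for all }s\in S,\ k\geq1.
\]
We fix such sets whenever $G$ is amenable. The sum of $\psi-s\cdot\psi$ over
$F_k$ equals $\sum_{F_k}\psi-\sum_{s^{-1}F_k}\psi$, which is at most
$\|\psi\|_\infty|F_k|/k$. A minimum is at most an average, so
by~\eqref{e:boundary} each boundary $b$ has a constant $C_b$ with
\begin{equation}\label{e:folner}
 \min_{F_k}b\leq C_b/k\qquad\text{for all }k\geq1.
\end{equation}

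\section{Main results}\label{s:main}

We first reduce Theorem~\ref{t:main} to a statement about functions on $G$
(Proposition~\ref{p:transfer}), and then prove that statement
(Theorem~\ref{t:powers}).

\subsection{Transfer to degree zero}

Let $H\leq G$ and let $\ell^\infty(G)^H$ be the space of bounded functions that
are constant on each coset $Hg$. For $\varphi\in\ell^\infty(G)^H$, the map
$\R\to\ell^\infty(G)$ sending $1$ to $\varphi$ is $H$-equivariant. Together with
$i\colon H\hookrightarrow G$ it therefore induces a map
\[
 H_n(H;\R)\longrightarrow H_n(G;\ell^\infty(G)),\qquad
 \alpha\longmapsto\alpha_\varphi,
\]
given on chains by $x\otimes1\mapsto x\otimes\varphi$. The class
$\alpha_\varphi$ is linear in $\varphi$. These are the weighted cycles
of~\cite{BD}.

\begin{prop}\label{p:transfer}
Let $\alpha\in H_n(H;\R)$ satisfy $H_n(i)(\alpha)\neq0$, and let
$\varphi\in\ell^\infty(G)^H$. If $\alpha_\varphi=0$, then $\varphi$ is a
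boundary.
\end{prop}

\begin{proof}
The projection $q\colon\ell^\infty(G)\to W:=\ell^\infty(G)/B$ is a map to a
trivial $G$-module. It induces $x\otimes\varphi\mapsto x\otimes q(\varphi)$ on
chains, so
\[
 q_*(\alpha_\varphi)=H_n(i)(\alpha)\otimes q(\varphi)
 \ \in\ H_n(G;\R)\otimes_\R W.
\]
If this tensor vanishes, then $q(\varphi)=0$.
\end{proof}

\subsection{Degree zero}

The hypothesis on the index enters only through the following lemma.

\begin{lemma}\label{l:coset}
If $[G:H]=\infty$, then $\chi_{Hg}$ is a boundary for every $g\in G$.
\end{lemma}

\begin{proof}
The graph on $G/H$ with an edge from $xH$ to $sxH$ for each $s\in S$ is
infinite, connected and locally finite. By K\H{o}nig's lemma, it contains a
ray of distinct vertices $H=v_0,v_1,v_2,\dots$, say $v_{j+1}=s_jv_j$. The
subsets $A_j:=v_jg$ of $G$ are pairwise disjoint, and $s_jA_j=A_{j+1}$. For
$s\in S$, let $\psi_s$ be the characteristic function of
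$\bigcup_{j\,:\,s_j=s}A_j$. Then, pointwise,
\[
 \sum_{s\in S}(\psi_s-s\cdot\psi_s)
 =\sum_{j\geq0}\chi_{A_j}-\sum_{j\geq0}\chi_{A_{j+1}}
 =\chi_{A_0}=\chi_{Hg}.\qedhere
\]
\end{proof}

\begin{thm}\label{t:powers}
Let $G$ be amenable, let $[G:H]=\infty$, and define
\[
 f:=\sup_{k\geq1}\ \frac1k\,\chi_{HF_k}\ \in\ \ell^\infty(G)^H.
\]
Then no non-trivial linear combination of the functions $f^t$, $0<t<1$, is a
boundary.
\end{thm}

\begin{proof}
By definition, $0\leq f\leq1$, we have $f\geq1/k$ on $F_k$, and $f\leq1/K$
outside
\[
 D_K:=H(F_1\cup\dots\cup F_K).
\]
The set $D_K$ is a finite union of cosets, so $\chi_{D_K}\in B$ by
Lemma~\ref{l:coset}.

Suppose that a non-trivial combination is a boundary. Dividing by the
coefficient of the lowest power that occurs, we obtain
\[
 u=f^t+\sum_{j=1}^r c_jf^{t_j}\in B,\qquad 0<t<t_j<1.
\]
Choose $K$ with $\sum_j|c_j|\,K^{t-t_j}\leq\frac12$. Then
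$u\geq\frac12f^t$ outside $D_K$. Hence the boundary
$b:=u+(\|u\|_\infty+1)\,\chi_{D_K}$ satisfies $b\geq\frac12f^t$ on all of $G$.
Now \eqref{e:folner} gives
\[
 \frac1{2k^{t}}\leq\min_{F_k}b\leq\frac{C_b}{k}
 \qquad\text{for all }k\geq1,
\]
which is impossible because $t<1$.
\end{proof}

\subsection{Higher degrees}

The two results combine to give the main theorem in every degree.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $\alpha\in H_n(H;\R)$ with $H_n(i)(\alpha)\neq0$. By
Proposition~\ref{p:transfer} and Theorem~\ref{t:powers}, the classes
$\alpha_{f^t}\in H_n^{\uf}(G;\R)$, $0<t<1$, are linearly independent. So the
dimension is at least $2^{\aleph_0}$. It cannot be larger, as uniformly finite
chains are real functions on the countable set $G^{n+1}$.
\end{proof}

\begin{rem}
Even F{\o}lner's criterion can be dispensed with. We only used finite sets
satisfying~\eqref{e:folner}, and these can be obtained directly from one
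invariant mean $m$. Let $P_k$ be the set of boundaries~\eqref{e:boundary} with
$\|\psi_s\|_\infty\leq k$ for all $s$. It is compact for pointwise convergence.
No $b\in P_k$ satisfies $b\geq1$ on all of $G$, since $m(b)=0$. By compactness,
there is a non-empty finite set $F_k$ with $\min_{F_k}b<1$ for all $b\in P_k$.
Any boundary $b$ lies in some $P_C$, and then $kb/C\in P_k$. This
gives~\eqref{e:folner} with $C_b=C$.
\end{rem}

\section{Examples}\label{s:examples}

\begin{exa}
Let $G=\Z^n\times\Z^l$ with $l\geq1$ and the standard generators. Take
$H=\Z^n$ and let $\alpha$ be its fundamental class, which survives in $G$
because $H$ is a retract. The cubes $F_k=\{-k,\dots,k\}^{n+l}$ give
\[
 f(x,y)=\frac1{\max\{1,\|y\|_\infty\}}.
\]
Thus $\alpha_{f^t}$ is the sum of the parallel planes $\Z^n\times\{y\}$, where
the plane at distance $r\geq1$ from $H$ has weight $r^{-t}$. For $0<t<1$ these
classes are linearly independent in $H_n^{\uf}(\Z^{n+l};\R)$.
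\end{exa}

\begin{exa}
In the solvable group $G=\langle a,b\mid bab^{-1}=a^2\rangle$, the subgroup
$\langle b\rangle\cong\Z$ is a non-normal retract of infinite index. Hence
$\dim_\R H_1^{\uf}(G;\R)=2^{\aleph_0}$.
\end{exa}

\section{Mean-invisible classes}\label{s:invisible}

An invariant mean $m$ is a map of $G$-modules, so it induces a map
$m_*\colon H_n^{\uf}(G;\R)\to H_n(G;\R)$. The following definition is made
in~\cite{BD} for $n=0$.

\begin{defn}
The space $\widehat H_n^{\uf}(G;\R)$ of \emph{mean-invisible} classes is the
intersection of the kernels of $m_*$ over all invariant means $m$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{t:invisible}]
It suffices to show that the classes $\alpha_{f^t}$ from the proof of
Theorem~\ref{t:main} are mean-invisible. Let $m$ be an invariant mean. For
every $K$ we have $0\leq f^t\leq\chi_{D_K}+K^{-t}$, and $m(\chi_{D_K})=0$
because $\chi_{D_K}$ is a boundary. Letting $K\to\infty$ gives $m(f^t)=0$.
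Therefore $m_*(\alpha_{f^t})=m(f^t)\cdot H_n(i)(\alpha)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} M.~Blank and F.~Diana, \emph{Uniformly finite homology and
amenable groups}, Algebr. Geom. Topol. \textbf{15} (2015), 467--492.
Numbering as in arXiv:1309.6097.

\bibitem{BW} J.~Block and S.~Weinberger, \emph{Aperiodic tilings, positive
scalar curvature, and amenability of spaces}, J. Amer. Math. Soc. \textbf{5}
(1992), 907--918.

\bibitem{BNW} J.~Brodzki, G.~A.~Niblo and N.~Wright, \emph{Pairings, duality,
amenability and bounded cohomology}, J. Eur. Math. Soc. \textbf{14} (2012),
1513--1518.

\bibitem{CC} T.~Ceccherini-Silberstein and M.~Coornaert, \emph{Cellular
automata and groups}, Springer Monographs in Mathematics, Springer, 2010.

\bibitem{C} C.~Chou, \emph{The exact cardinality of the set of invariant means
on a group}, Proc. Amer. Math. Soc. \textbf{55} (1976), 103--106.

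\bibitem{DN} F.~Diana and P.~W.~Nowak, \emph{Eilenberg swindles and higher
large scale homology of products of trees}, Groups Geom. Dyn. \textbf{11}
(2017), 371--392.

\bibitem{FA} C.~Fanning and M.~E.~Aktas, \emph{The K-theory of uniform Roe
algebras for coarse structures generated by finite-rank free abelian
subgroups}, arXiv:2609.06305 (2026).

\bibitem{F} E.~F{\o}lner, \emph{On groups with full Banach mean value}, Math.
Scand. \textbf{3} (1955), 243--254.

\bibitem{M} T.~Mitchell, \emph{Constant functions and left invariant means on
semigroups}, Trans. Amer. Math. Soc. \textbf{119} (1965), 244--261.

\bibitem{S} S.~Saeki, \emph{Discontinuous translation invariant functionals},
Trans. Amer. Math. Soc. \textbf{282} (1984), 403--414.

\bibitem{W} K.~Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the von
Neumann conjecture}, Duke Math. J. \textbf{99} (1999), 93--112.

\bibitem{Wo} G.~S.~Woodward, \emph{Translation-invariant linear forms on
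$C_0(G)$, $C(G)$, $L^p(G)$ for noncompact groups}, J. Funct. Anal. \textbf{16}
(1974), 205--220.

\end{thebibliography}
\end{document}
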